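\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\M}{\mathcal M}
\newcommand{\W}{\mathcal W}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\Z}{\mathcal Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\aaa}{\mathfrak a}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cc}{\mathfrak c}
\newcommand{\dd}{\mathfrak d}
\newcommand{\sss}{\mathfrak s}
\newcommand{\spr}{\mathfrak s(\mathfrak{pr})}
\newcommand{\FIN}{\mathrm{FIN}}
\newcommand{\Seq}{\mathrm{Seq}}
\newcommand{\Ex}{\exists^{+}}
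\newcommand{\Al}{\forall^{*}}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\rest}{\mathord\upharpoonright}
\newcommand{\ShS}{Shelah-Stepr\={a}ns}
\newcommand{\MAD}{\textsf{MAD}}
\DeclareMathOperator{\non}{non}

\begin{document}

\title{Shelah-Stepr\={a}ns families and small non-meager sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that it is consistent that $\non(\M)=\aleph_1$ and there are no \ShS{} almost disjoint families of any size, not even for block sequences. This strengthens a theorem of Brendle, Guzm\'an, Hru\v{s}\'ak and Raghavan, who excluded families of size $\aleph_1$, and answers their question. Their theorem cannot be extended to all \MAD{} families: we show in \textsf{ZFC} that $\non(\M)=\aleph_1$ implies $\aaa=\aleph_1$. In fact $\bb=\spr=\aleph_1$ already yields a tight \MAD{} family of size $\aleph_1$, which also generalizes the recent theorem that $\dd=\aleph_1$ implies $\aaa=\aleph_1$. As an application, $\bb=\sss=\aleph_1$ implies $\aaa=\aleph_1$ in every ccc extension of a model of \textsf{CH}.
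\end{abstract}

\maketitle

\section{Introduction and preliminaries}

In their work on the Calkin algebra, Shelah and Stepr\={a}ns \cite{ShSt} considered almost disjoint families which capture sequences of finite sets in the way that a \MAD{} family captures sequences of integers. We begin with the relevant definitions. An \emph{a.d.\ family} is an infinite family $\A\subseteq[\omega]^\omega$ whose members have pairwise finite intersections, and $\I(\A)$ is the ideal generated by $\A$ and the finite sets. Let $\FIN$ be the set of non-empty finite subsets of $\omega$. A \emph{block sequence} is a set $\{s_n:n\in\omega\}\subseteq\FIN$ with $\max s_n<\min s_{n+1}$ for all $n$.

\begin{definition}
Let $\A$ be an a.d.\ family.
\begin{enumerate}
\item A set $X\subseteq\FIN$ is \emph{$\A$-positive} if every member of $\I(\A)$ is disjoint from some member of $X$.
\item $\A$ is \emph{\ShS} if for every $\A$-positive $X$, some member of $\I(\A)$ contains infinitely many members of $X$. It is \emph{block \ShS} if this holds for every $\A$-positive block sequence.
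\item $\A$ is \emph{tight} if, given countably many subsets of $\omega$ outside $\I(\A)$, some member of $\I(\A)$ has infinite intersection with each of them.
\end{enumerate}
\end{definition}

\ShS{} families are tight, and tight families are maximal and Cohen indestructible (see \cite{BGHR,HG}). \ShS{} families exist under $\mathfrak p=\cc$ and under $\Diamond(\bb)$ \cite{BGHR}. Raghavan \cite{R1} constructed a model in which there are none. His forcing adds dominating reals, and $\bb>\aleph_1$ in his model. Brendle, Guzm\'an, Hru\v{s}\'ak and Raghavan \cite[Section 9]{BGHR} proved that $\non(\M)=\aleph_1$ is consistent with the non-existence of block \ShS{} families \emph{of size $\aleph_1$}. They asked whether the restriction on the size is needed.

\begin{problem}[\cite{BGHR}]\label{prob:SS}
Can $\non(\M)=\aleph_1$ hold in a model without any \ShS{} families?
\end{problem}

Their theorem was a step towards a model of $\bb=\sss=\aleph_1<\aaa$. Recall that $\bb$ and $\sss$ are below both $\non(\M)$ and $\dd$.

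\begin{problem}[Brendle, Raghavan \cite{BR}]\label{prob:BR}
If $\bb=\sss=\aleph_1$, must there be a \MAD{} family of size $\aleph_1$?
\end{problem}

Recently Pelayo-G\'omez \cite{PG} solved Roitman's problem by showing that $\dd=\aleph_1$ implies $\aaa=\aleph_1$. He even obtains a \ShS{} family of size $\aleph_1$ from $\dd=\aleph_1$.

Our main result, Theorem~\ref{thm:main}, answers Problem~\ref{prob:SS}: \emph{it is consistent, with the continuum arbitrarily large, that $\non(\M)=\aleph_1$ and there are no \ShS{} or block \ShS{} families of any size.} By \cite{PG}, $\non(\M)$ cannot be replaced by $\dd$ here.

The other natural way to strengthen the theorem of \cite{BGHR} would be to exclude all \MAD{} families of size $\aleph_1$. We show that this is impossible: \emph{$\non(\M)=\aleph_1$ implies that there is a tight \MAD{} family of size $\aleph_1$.} The proof (Theorem~\ref{thm:tight}) needs only $\bb=\spr=\aleph_1$, where $\spr$ is Raghavan's promptly splitting number. This hypothesis also follows from $\dd=\aleph_1$.

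We do not settle Problem~\ref{prob:BR} in full. We do show that the answer is positive in every extension of a model of \textsf{CH} by a ccc poset, or by a countable support iteration of length $\omega_2$ of proper posets of size $\aleph_1$ (Theorem~\ref{thm:models}). We also answer a question of \cite{BGHR} on Hurewicz ideals (Corollary~\ref{cor:hurewicz}). Sections~\ref{sec:tight} and~\ref{sec:destr}, which contain these results, are independent of the proof of the main result.

\section{Notation}

For cardinal invariants we follow \cite{Blass}. We identify $k\in\omega$ with $\{0,\dots,k-1\}$. Stronger forcing conditions are smaller. If $G$ is generic for an iteration, $G_\alpha$ is its restriction to the first $\alpha$ stages. A property of tuples of subsets of $\omega$ is \emph{invariant} if it is unaffected by finite changes of the coordinates.

A \emph{partition} is a function $\pi$ from $\omega$ to a fixed countably infinite set, which we usually take to be $2^{<\omega}$. It \emph{splits} $Y\subseteq\omega$ if it takes every value in this set infinitely often on $Y$. The cardinal $\spr$ is the least size of a \emph{splitting family of partitions}, that is, a family such that every infinite set is split by one of its members \cite{R2}. Clearly $\sss\leq\spr$.

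\section{\ShS{} families}\label{sec:SS}

In this section $\A$ is an a.d.\ family, and the letters $B$ and $C$, with or without indices, range over $\I(\A)$. We use the following known fact.

\begin{lemma}[{\cite[Section 3]{BGHR}}]\label{lem:omegaSS}
If $\A$ is \ShS{} and $X_n$ is $\A$-positive for each $n\in\omega$, then some $B$ contains infinitely many members of every $X_n$.
\end{lemma}

It is convenient to express this in terms of two quantifiers.

\begin{definition}
Let $\varphi$ be a property of members of $\I(\A)$.
\begin{enumerate}
\item $\Ex B\,\varphi(B)$ means that for every $C$ there is $B$ with $B\cap C=\emptyset$ and $\varphi(B)$.
\item $\Al B\,\varphi(B)$ means that there are countably many $\A$-positive sets such that $\varphi(B)$ holds whenever $B$ contains a member of each of them.
\item A sequence $\langle B^l:l\in\omega\rangle$ is \emph{escaping} if every $C$ is almost disjoint from some $B^l$.
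\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:quant}
\begin{enumerate}
\item If $\Ex B\,(\varphi\vee\psi)$, then $\Ex B\,\varphi$ or $\Ex B\,\psi$.
\item If $\Al B\,\varphi_n$ for each $n\in\omega$, then $\Al B\,\forall n\,\varphi_n$.
\item If $\A$ is \ShS, then $\Al B\,\varphi$ implies $\Ex B\,\varphi$.
\item For invariant $\varphi$, we have $\Ex B\,\varphi$ if and only if $\varphi$ holds for all terms of some escaping sequence.
\item Suppose that $\varphi$ is invariant and $\Ex B_1\cdots\Ex B_m\,\varphi$. Then there is a countable set $\W$ of $m$-tuples satisfying $\varphi$ such that $\Ex B_1\cdots\Ex B_m\,\psi$ for every invariant $\psi$ which holds throughout $\W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take the union of two counterexamples $C$. Item (2) is immediate. For (3), fix $C$. If $X$ is $\A$-positive, so is $\{s\in X:s\cap C=\emptyset\}$. Apply Lemma~\ref{lem:omegaSS} to these sets, as $X$ ranges over the witnesses to $\Al B\,\varphi$, and remove $C$ from the resulting set.

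For (4), assume $\Ex B\,\varphi$. Recursively choose $B^l$ satisfying $\varphi$ and disjoint from every member of $\A_0\cup\dots\cup\A_{l-1}$, where $\A_i$ is the finite set of members of $\A$ having infinite intersection with $B^i$. The $\A_l$ are pairwise disjoint, so the sequence is escaping. Conversely, if $B^l\cap C$ is finite, then $B^l\setminus C$ satisfies $\varphi$.

We prove (5) by induction on $m$; the case $m=1$ is (4). For $m>1$, take an escaping sequence with $\Ex B_2\cdots\Ex B_m\,\varphi(B^l,B_2,\dots,B_m)$ for all $l$. Let $\W_l$ be given by the induction hypothesis for $B^l$. By (4), the set $\W=\bigcup_l\{B^l\}\times\W_l$ works.
\end{proof}

Call a property $\Phi(B_1,\dots,B_m)$ \emph{admissible} if it is invariant and has the form
\[
\forall k\in\omega\ \exists(u_1,\dots,u_m)\in R_k\ [u_1\subseteq B_1\wedge\dots\wedge u_m\subseteq B_m],
\]
where each $R_k$ is a set of tuples of finite sets. Fixing some coordinates of an admissible property leaves an admissible property. The next lemma is a zero-one law for such properties.

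\begin{lemma}\label{lem:rotate}
Suppose that $\A$ is \ShS, $\Phi$ is admissible, and $\Ex B_1\cdots\Ex B_m\,\Phi$. Then:
\begin{enumerate}
\item $\Al B_i\,\Ex B_{i+1}\cdots\Ex B_m\,\Ex B_1\cdots\Ex B_{i-1}\,\Phi$ for every $1\leq i\leq m$;
\item $\Al B_m\cdots\Al B_1\,\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first prove (1) for $i=m$, by induction on $m$. If $m=1$, the hypothesis implies that each $R_k$ either has $\emptyset$ as a member or is $\A$-positive. Hence $\Al B_1\,\Phi$. If $m>1$, take an escaping sequence with $\Ex B_2\cdots\Ex B_m\,\Phi(B^l,B_2,\dots,B_m)$ for all $l$. The induction hypothesis and Lemma~\ref{lem:quant}(2) give
\[
\Al B_m\ \forall l\ \Ex B_2\cdots\Ex B_{m-1}\,\Phi(B^l,B_2,\dots,B_m),
\]
and Lemma~\ref{lem:quant}(4) finishes the induction.

By Lemma~\ref{lem:quant}(3), the leading $\Al$ may be weakened to $\Ex$. We can therefore move the last quantifier to the front repeatedly, which proves (1). Item (2) follows by induction on $m$ from the case $i=m$ of (1).
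\end{proof}

To deal with block sequences we need one more fact. Its proof adapts an argument from \cite[Section 3]{BGHR}.

\begin{lemma}\label{lem:blocktight}
Every block \ShS{} family is tight.
\end{lemma}

\begin{proof}
Let $\A$ be block \ShS. By considering sequences of singletons we see that $\A$ is maximal. Suppose that $Y_n\notin\I(\A)$ for $n\in\omega$, but every $B$ is almost disjoint from some $Y_n$. For each $n$, choose infinite sets $Y_{n,l}\subseteq Y_n$, for $l\in\omega$, contained in distinct members of $\A$. Let $\langle\tau_k:k\in\omega\rangle$ list $\omega^{<\omega}$ with infinitely many repetitions. Build a block sequence as follows: if $n=|\tau_k|$, then $s_k$ consists of one point from each $Y_{i,\tau_k(i)}$ with $i<n$, and one point from each $Y_{n,l}$ with $l\leq k$.

Given $B$, choose $n$ with $B\cap Y_n$ finite, and $\tau\in\omega^n$ with $B\cap Y_{i,\tau(i)}$ finite for all $i<n$. Then $B\cap s_k=\emptyset$ for all large $k$ with $\tau_k=\tau$. So the block sequence is $\A$-positive, and there is an infinite $W$ with $E=\bigcup_{k\in W}s_k\in\I(\A)$.

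If $|\tau_k|$ is unbounded on $W$, then $E$ has infinite intersection with every $Y_i$. Otherwise $|\tau_k|$ takes some value $n$ infinitely often on $W$, and $E$ has infinite intersection with $Y_{n,l}$ for every $l$. Both alternatives contradict $E\in\I(\A)$.
\end{proof}

\section{A tight \MAD{} family of size $\aleph_1$}\label{sec:tight}

Assume $\bb=\spr=\aleph_1$. As in Pelayo-G\'omez's construction \cite{PG}, the members of our family are indexed by pairs of countable ordinals. The first ordinal fixes a sequence of finite sets and a countable part of the family, and the second provides a bound for diagonalizing against that part. In \cite{PG}, room for later members is kept by reserving intervals, and domination ensures that a given set meets the reserved intervals. Domination is not available here. We keep room by means of density zero ideals instead.

For a strictly increasing $f\in\omega^\omega$ with $f(0)>0$, let $J^f_j=[f^j(0),f^{j+1}(0))$, where $f^j$ is the $j$-th iterate. The following is standard.

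\begin{lemma}\label{lem:intervals}
Let $u_n\in\FIN$ and $\min u_n\geq n$ for all $n$. There is $g\in\omega^\omega$ such that whenever $f$ is as above and $f\not\leq^*g$, there are infinitely many $j$ with $u_n\subseteq J^f_j$ for some $n\geq j$.
\end{lemma}

\begin{proof}
Let $h(n)=\max u_n+1$ and $g=h\circ h$. Suppose $g(n)<f(n)$ and $n\in J^f_j$. Then $g(n)<\min J^f_{j+2}$. If $h(n)\leq\min J^f_{j+1}$, then $u_n\subseteq J^f_j$ and $n\geq j$. Otherwise $u_{h(n)}\subseteq J^f_{j+1}$ and $h(n)\geq j+1$.
\end{proof}

Fix an unbounded $\leq^*$-increasing sequence $\langle f_\xi:\xi<\omega_1\rangle$ of such functions, and write $J^\xi_j$ for $J^{f_\xi}_j$. Thus for every $g$ we have $f_\xi\not\leq^*g$ for all sufficiently large $\xi$. Fix also a splitting family of partitions $\Pi_0$ of size $\aleph_1$.

For use in the next section, call a generic extension \emph{faithful} if it preserves $\omega_1$ and its stationary subsets, the $f_\xi$ remain unbounded, and $\Pi_0$ remains splitting. The ground model itself counts as faithful. All the objects used to build the family are chosen in the ground model.

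Let $\Pi$ consist of the partitions obtained from some $\rho\in\Pi_0$ and $\xi<\omega_1$ by giving every point of $J^\xi_j$ the value $\rho(j)$. This is the device used for block splitting in \cite{KW}.

\begin{lemma}\label{lem:simult}
In any faithful extension, for every countable family of infinite sets there is $\pi\in\Pi$ which splits all of them.
\end{lemma}

\begin{proof}
Let the sets be $Y_0,Y_1,\dots$, and choose a finite $u_n\subseteq\omega\setminus n$ meeting $Y_0,\dots,Y_n$. By Lemma~\ref{lem:intervals}, for some $\xi$ there are infinitely many $j$ such that $J^\xi_j$ meets $Y_0,\dots,Y_j$. Take $\rho\in\Pi_0$ splitting the set of these $j$.
\end{proof}

List $\Pi$ as $\langle\pi_\xi:\xi<\omega_1\rangle$ so that each member occurs on a stationary set.

\begin{definition}
Let $\xi<\omega_1$.
\begin{enumerate}
\item For $j\in\omega$ and $e\in2^j$, let $C^\xi_e=J^\xi_j\cap\pi_\xi^{-1}\{e\}$. These pairwise disjoint finite sets, some of which may be empty, are the \emph{$\xi$-cells}.
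\item $\Z_\xi$ is the family of all $H\subseteq\omega$ such that
\[
d^\xi_j(H)=2^{-j}\,|\{e\in2^j:H\cap C^\xi_e\neq\emptyset\}|
\]
tends to $0$ as $j\to\infty$.
\item A set $Y$ \emph{fills} $\xi$ if $d^\xi_j(Y)=1$ for infinitely many $j$.
\item A \emph{$\xi$-selector} is a set $\bigcup_jC^\xi_{e_j}$, where $e_j\in2^j$ for every $j$.
\end{enumerate}
\end{definition}

The family $\Z_\xi$ is a possibly improper ideal containing the finite sets. Filling $\xi$ is an invariant property. Every $\xi$-selector belongs to $\Z_\xi$, and it has infinite intersection with every set that fills $\xi$.

\begin{lemma}\label{lem:selector}
Given $H_i\in\Z_\xi$ for $i\in\omega$, there is $H\in\Z_\xi$ almost containing every $H_i$, and there is a $\xi$-selector almost disjoint from every $H_i$.
\end{lemma}

\begin{proof}
Choose $j_0<j_1<\cdots$ with $d^\xi_j(H_0\cup\dots\cup H_i)<2^{-i}$ for $j\geq j_i$. Let $H=\bigcup_i(H_i\setminus\min J^\xi_{j_i})$. Then $d^\xi_j(H)<2^{-i}$ for $j_i\leq j<j_{i+1}$, so $H\in\Z_\xi$. For the selector, choose $e_j$ with $C^\xi_{e_j}\cap H=\emptyset$ for each $j\geq j_0$.
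\end{proof}

The next lemma is a form of Raghavan's theorem \cite{R2} that $\mathrm{cov}^*$ of the density zero ideal is at most $\max\{\bb,\spr\}$. We include a proof.

\begin{lemma}\label{lem:tower}
For each $\xi$ there is a $\subseteq^*$-increasing sequence $\langle T^\xi_\gamma:\gamma<\omega_1\rangle$ in $\Z_\xi$ such that, in any faithful extension, every infinite set has infinite intersection with $T^\xi_\gamma$ for all sufficiently large $\gamma$.
\end{lemma}

\begin{proof}
For $\rho\in\Pi_0$ and $\eta<\omega_1$, let $H(\rho,\eta)$ consist of the points lying in no $\xi$-cell, together with the points of all cells $C^\xi_e$ such that, for $j=|e|$,
\[
\rho(j)\subseteq e\quad\text{and}\quad j<f_\eta(|\rho(j)|).
\]
If $j\geq f_\eta(n)$, then $d^\xi_j(H(\rho,\eta))\leq2^{-n}$. So $H(\rho,\eta)\in\Z_\xi$. By Lemma~\ref{lem:selector}, there is a $\subseteq^*$-increasing $\omega_1$-sequence in $\Z_\xi$ such that each $H(\rho,\eta)$ is almost contained in one of its terms. It remains to show that every infinite $Y$ has infinite intersection with some $H(\rho,\eta)$.

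This is clear if $Y$ meets only finitely many cells. Otherwise, by compactness, there are an infinite $D\subseteq\omega$ and strings $e_j\in2^j$ for $j\in D$, converging to some $z\in2^\omega$, such that $Y$ meets each $C^\xi_{e_j}$. Let $\rho\in\Pi_0$ split $D$. For every $n$ pick $h(n)\in D$ with $\rho(h(n))=z\rest n\subseteq e_{h(n)}$; note that $h$ is injective. Choose $\eta$ with $h(n)<f_\eta(n)$ for infinitely many $n$. For these $n$ we have $C^\xi_{e_{h(n)}}\subseteq H(\rho,\eta)$.
\end{proof}

For finite $F\subseteq\omega_1$ write $T^F_\gamma=\bigcap_{\xi\in F}T^\xi_\gamma$, with $T^\emptyset_\gamma=\omega$. The key point is that a set can be cut down to lie in finitely many earlier ideals and still fill $\delta$.

\begin{lemma}\label{lem:fills}
In any faithful extension, for every countable $\Y\subseteq[\omega]^\omega$ there is $\delta<\omega_1$ such that $Y\cap T^F_\delta$ fills $\delta$ for all $Y\in\Y$ and all finite $F\subseteq\delta$.
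\end{lemma}

\begin{proof}
Let $\pi\in\Pi$ split every member of $\Y$. Fix $Y\in\Y$ and a finite $F\subseteq\omega_1$. Apply Lemma~\ref{lem:tower} successively for the elements of $F$, starting with the countably many sets $Y\cap\pi^{-1}\{e\}$. This gives $\gamma$ such that $\pi$ splits $Y\cap T^F_\gamma$. Choose finite sets $u_n\subseteq(Y\cap T^F_\gamma)\setminus n$ on which $\pi$ takes every value of length at most $n$. By Lemma~\ref{lem:intervals}, there is $\beta(Y,F)\geq\gamma$ such that $Y\cap T^F_\gamma$ fills $\delta$ whenever $\delta\geq\beta(Y,F)$ and $\pi_\delta=\pi$. Since $T^F_\gamma\subseteq^*T^F_\delta$, the set $Y\cap T^F_\delta$ then fills $\delta$ too.

The ordinals $\delta$ such that $\beta(Y,F)<\delta$ for all $Y\in\Y$ and finite $F\subseteq\delta$ contain a club. Choose one of them with $\pi_\delta=\pi$.
\end{proof}

\begin{theorem}\label{thm:tight}
If $\bb=\spr=\aleph_1$, then there is a tight \MAD{} family of size $\aleph_1$. Moreover, it remains tight in every faithful extension.
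\end{theorem}

\begin{proof}
Divide $\omega$ into infinite sets $E_l$, $l\in\omega$. Write each $\delta<\omega_1$ as the union of finite sets $F_\delta(0)\subseteq F_\delta(1)\subseteq\cdots$. We define possibly finite sets $A_{\delta,\gamma}$ for $\delta\leq\gamma<\omega_1$, by recursion on $\gamma$. At stage $\gamma$, first define the decreasing sequence
\[
H_{\gamma,i}=T^{F_\gamma(i)}_\gamma\setminus\Big(\bigcup_{l\leq i}E_l\cup\bigcup\{A_{\xi,\eta}:\xi\leq\eta\text{ and }\xi,\eta\in F_\gamma(i)\}\Big),\qquad i\in\omega.
\]
Then treat the ordinals $\delta\leq\gamma$ in increasing order. Only countably many sets $A_{\xi,\eta}$ and $H_{\eta,i}$ have been defined so far. By Lemma~\ref{lem:selector}, there is a $\delta$-selector $D_{\delta,\gamma}$ almost disjoint from those of them which belong to $\Z_\delta$. Put
\[
G_{\delta,\gamma}=\bigcup_{i\in\omega}\big(H_{\delta,i}\cap f_\gamma(i)\big),\qquad A_{\delta,\gamma}=G_{\delta,\gamma}\cap D_{\delta,\gamma}.
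\]
Let $\A$ consist of the $E_l$ and the infinite sets $A_{\delta,\gamma}$.

We check that $\A$ is almost disjoint. We have $A_{\delta,\gamma}\subseteq^*H_{\delta,i}$ for all $i$, so $A_{\delta,\gamma}$ is almost disjoint from every $E_l$. If $\xi<\delta$, then $H_{\delta,i}\in\Z_\xi$ for large $i$. Since also $D_{\delta,\gamma}\in\Z_\delta$, we get $A_{\delta,\gamma}\in\Z_\xi$ for all $\xi\leq\delta$. Now suppose that $A_{\xi,\eta}$ was defined before $A_{\delta,\gamma}$.
\begin{enumerate}
\item If $\delta\leq\xi$, then $A_{\xi,\eta}\in\Z_\delta$, so $D_{\delta,\gamma}$ is almost disjoint from $A_{\xi,\eta}$.
\item If $\xi\leq\eta<\delta$, then $A_{\xi,\eta}\cap H_{\delta,i}=\emptyset$ for large $i$.
\item If $\xi<\delta\leq\eta$, choose $i$ with $H_{\delta,i}\in\Z_\xi$. This set was defined before $D_{\xi,\eta}$, so it is almost disjoint from $D_{\xi,\eta}$.
\end{enumerate}
In each case $A_{\xi,\eta}\cap A_{\delta,\gamma}$ is finite.

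Now work in a faithful extension, and let $X_n\notin\I(\A)$ for $n\in\omega$. Each $X_n$ either has infinite intersection with infinitely many members of $\A$, or has an infinite subset almost disjoint from all members of $\A$. Hence there is a countable $\Y\subseteq[\omega]^\omega$ such that, for every $n$ and every $C\in\I(\A)$, some $Y\in\Y$ is contained in $X_n$ and almost disjoint from $C$. Let $\delta$ be given by Lemma~\ref{lem:fills}. The set removed in the definition of $H_{\delta,i}$ belongs to $\I(\A)$, so $X_n\cap H_{\delta,i}$ fills $\delta$ for all $n$ and $i$.

Choose $h(i)$ so large that for each $n\leq i$ there is $j\geq i$ with $J^\delta_j\subseteq h(i)$ and $d^\delta_j(X_n\cap H_{\delta,i})=1$. Take $\gamma\geq\delta$ with $h(i)\leq f_\gamma(i)$ for infinitely many $i$. Then $X_n\cap G_{\delta,\gamma}$ fills $\delta$ for every $n$, so it has infinite intersection with the selector $D_{\delta,\gamma}$. That is, $A_{\delta,\gamma}\cap X_n$ is infinite for every $n$. Thus $\A$ is tight. In particular it is maximal, and so its size is exactly $\aleph_1$.
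\end{proof}

\begin{corollary}\label{cor:nonM}
Each of the following implies that there is a tight \MAD{} family of size $\aleph_1$:
\begin{enumerate}
\item $\non(\M)=\aleph_1$;
\item $\bb=\non(\mathcal N)=\aleph_1$;
\item {\rm(Pelayo-G\'omez \cite{PG})} $\dd=\aleph_1$.
\end{enumerate}
In particular, $\cc\leq\aleph_2$ implies $\aaa\leq\non(\M)$.
\end{corollary}

\begin{proof}
In all three cases $\bb=\aleph_1$. The partitions splitting a given infinite set form a comeager set. They also form a set of measure one for the power of any fully supported probability measure on $2^{<\omega}$. So $\spr$ is at most $\non(\M)$ and $\non(\mathcal N)$. Finally, if the $f_\xi$ are dominating, every infinite set meets almost all the intervals $J^\xi_j$ for some $\xi$. It is then split by any partition which is constant on these intervals and takes each value on infinitely many of them.
\end{proof}

\section{Destructibility by forcing}\label{sec:destr}

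Theorem~\ref{thm:tight} differs from a solution of Problem~\ref{prob:BR} only in having $\spr$ in place of $\sss$. We now show that small posets cannot exploit this difference.

\begin{lemma}\label{lem:small}
Suppose that $\PP$ has a dense subset of size at most $\aleph_1$ and preserves $\omega_1$. Let $G\subseteq\PP$ be generic, and suppose that in $V[G]$ the set $\omega^\omega\cap V$ is unbounded and $[\omega]^\omega\cap V$ is splitting. Then the partitions from $V$ form a splitting family of partitions in $V[G]$.
\end{lemma}

\begin{proof}
Passing below a condition, we may assume that the hypotheses are forced and that $|\PP|\leq\aleph_1$. Let $\dot X$ be a name for an infinite subset of $\omega$. For infinite $E\subseteq\omega$, an \emph{$E$-interval} is an interval $[a,b)$ where $a<b$ are consecutive elements of $E$. The following are forced for every infinite $E\in V$.
\begin{enumerate}
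\item[(a)] For every infinite $Y$ and every $n$, there is $\psi:\omega\to2^n$ in $V$ which is constant on $E$-intervals and takes each value infinitely often on $Y$.
\item[(b)] For every block sequence there is an infinite $E'\subseteq E$ in $V$ such that infinitely many $E'$-intervals contain a block.
\end{enumerate}
For (a), divide the set of $E$-intervals meeting $Y$ into $2^n$ infinite pieces by finitely many splittings. For (b), apply Lemma~\ref{lem:intervals} with a function $f\in V$ taking values in $E$.

Work in $V$, and list $\PP\times\omega$ as $\langle(p_\xi,n_\xi):\xi<\omega_1\rangle$. We regard $2^\omega$ as a group under coordinatewise addition modulo $2$, and we pad finite strings with zeros. We construct infinite sets $E_\xi$ and functions $\chi_\xi:\omega\to2^\omega$ such that, for $\xi<\eta<\omega_1$,
\begin{equation}\label{eq:coh}
E_\eta\subseteq^*E_\xi\text{, and }\chi_\eta+\chi_\xi\text{ is constant on almost every $E_\xi$-interval.}
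\end{equation}
This relation between two stages is transitive, since almost every $E_\xi$-interval lies in an $E_\eta$-interval. Start with $E_0=\omega$ and $\chi_0=0$.

Suppose $E_\xi$ and $\chi_\xi$ are given, and let $n=n_\xi$. It is forced that $x\mapsto\chi_\xi(x)\rest n$ is constant on an infinite subset of $\dot X$. Apply (a) to this subset and $E_\xi$. Then apply (b) to a block sequence in this subset on each of whose blocks $\psi$ takes all its values. Deciding the witnesses, we get $q_\xi\leq p_\xi$, a function $\psi$ constant on $E_\xi$-intervals, and $E_{\xi+1}\subseteq E_\xi$ such that, with $\chi_{\xi+1}=\chi_\xi+\psi$, the condition $q_\xi$ forces
\begin{equation}\label{eq:onto}
\{\chi_{\xi+1}(x)\rest n:x\in\dot X\cap J\}=2^n\text{ for infinitely many $E_{\xi+1}$-intervals }J.
\end{equation}
Clearly \eqref{eq:coh} is maintained.

At a limit $\eta$, let $\langle\xi_k:k\in\omega\rangle$ be increasing and cofinal in $\eta$. Choose $m_0<m_1<\cdots$ with $m_k\in\bigcap_{i\leq k}E_{\xi_i}$, so that for all $i<k$ the function $\chi_{\xi_k}+\chi_{\xi_i}$ is constant on every $E_{\xi_i}$-interval contained in $\omega\setminus m_k$. Let $E_\eta=\{m_k:k\in\omega\}$. Let $\chi_\eta$ agree with $\chi_{\xi_k}$ on $[m_k,m_{k+1})$ and vanish below $m_0$. Every $E_{\xi_i}$-interval contained in $\omega\setminus m_i$ lies in some $[m_k,m_{k+1})$ with $k\geq i$. So \eqref{eq:coh} holds for $\xi_i$ and $\eta$, and hence for all $\xi<\eta$.

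Now let $X=\dot X[G]$. For each $n$, the set $\{q_\xi:n_\xi=n\}$ is dense, so it has a member $q_{\xi(n)}$ in $G$. Choose $\eta<\omega_1$ above all $\xi(n)+1$. By \eqref{eq:coh}, statement \eqref{eq:onto} for $\xi=\xi(n)$ remains true when $\chi_{\xi+1}$ is replaced by $\chi_\eta$, because a translate of $2^n$ is $2^n$. So every finite binary string is an initial segment of $\chi_\eta(x)$ for infinitely many $x\in X$. The partition sending $x$ to the position of the first $1$ in $\chi_\eta(x)$, or to $0$ if there is none, belongs to $V$ and splits $X$.
\end{proof}

\begin{theorem}\label{thm:models}
Let $W$ be an extension of a model of \textsf{CH}, either by a ccc poset or by a countable support iteration of length $\omega_2$ of proper posets of size at most $\aleph_1$. If $\bb=\sss=\aleph_1$ in $W$, then $\spr=\aaa=\aleph_1$ in $W$.
\end{theorem}

\begin{proof}
Under \textsf{CH}, any $\aleph_1$ elements of a complete ccc Boolean algebra lie in a complete subalgebra of size at most $\aleph_1$. For the iteration, every set of $\aleph_1$ reals is contained in an intermediate model, and the proper initial segments have dense subsets of size at most $\aleph_1$ (see \cite[Chapter III]{Sh}). So in both cases there is an intermediate model $V_0$ of \textsf{CH} whose reals are unbounded and splitting in $W$, and every real of $W$ lies in an intermediate extension of $V_0$ by an $\omega_1$-preserving poset of size at most $\aleph_1$. By Lemma~\ref{lem:small}, the partitions from $V_0$ witness $\spr=\aleph_1$ in $W$. Apply Theorem~\ref{thm:tight}.
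\end{proof}

In particular, $\aaa=\aleph_1$ after the iteration of Mathias forcings of Hurewicz ideals considered in \cite[Section 5.1]{BGHR}, when it is performed over a model of \textsf{CH}. The value of $\aaa$ was left open there. The last assertion of the next corollary answers the problem at the end of \cite[Section 6]{BGHR}.

\begin{corollary}[\textsf{CH}]\label{cor:hurewicz}
There is a \MAD{} family which is tight, and remains tight after every ccc forcing that adds neither dominating nor unsplit reals. It is Cohen indestructible and is not contained in any Hurewicz ideal.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:tight} with a dominating sequence $\langle f_\xi:\xi<\omega_1\rangle$ and with $\Pi_0$ the set of all partitions. Each real of a ccc extension is added by a complete subalgebra of size at most $\aleph_1$. So by Lemma~\ref{lem:small} the extensions in question are faithful. Under \textsf{CH}, the Mathias forcing of a Hurewicz ideal is ccc and adds neither dominating nor unsplit reals \cite[Section 5.1]{BGHR}, and it destroys every \MAD{} family contained in the ideal.
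\end{proof}

\section{Preserving non-meager sets}\label{sec:pres}

We turn to the main result. To exclude families of size $\cc$ it is not enough to destroy the maximality of their initial parts. We must add a witness which works against every future extension of a given family, and then preserve it. This strategy comes from Brendle and Hru\v{s}\'ak \cite{BH} and Raghavan \cite{R1}. The following property, a relative of the strong preservation of $\omega$-hitting families in \cite{BH}, preserves both our witnesses and non-meager sets.

\begin{definition}
Let $\dot f$ be a $\PP$-name for a function from $\omega$ to $H(\aleph_0)$. A function $g:\omega\to H(\aleph_0)$ is a \emph{guess for $\dot f$ at $p$} if for every $n$ some $q\leq p$ forces $\dot f(n)=g(n)$. The poset $\PP$ is \emph{tame} if it is ccc and for every such $\dot f$ there is a countable set containing a guess for $\dot f$ at each $p\in\PP$.
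\end{definition}

We call such a set a \emph{set of guesses} for $\dot f$, and we always assume that each of its members is a guess at some condition. Every countable poset is tame.

\begin{lemma}\label{lem:iteration}
A finite support iteration of tame posets is tame.
\end{lemma}

\begin{proof}
We use induction on the length. Consider first $\PP*\dot\QQ$ and a name $\dot f$. Let $\dot g_i$, $i\in\omega$, be $\PP$-names enumerating a set of guesses for $\dot f$ with respect to $\dot\QQ$. Given $(p,\dot q)$, choose $p'\leq p$ and $i$ such that $p'$ forces that $\dot g_i$ is a guess at $\dot q$. Any guess for $\dot g_i$ at $p'$ is a guess for $\dot f$ at $(p,\dot q)$. So the union of sets of guesses for the $\dot g_i$ suffices.

At a limit of uncountable cofinality, $\dot f$ is equivalent to a name for an initial segment. Suppose the length is $\gamma=\sup_k\gamma_k$, with $\gamma_k<\gamma$. Let $\dot f_k$ be a $\PP_{\gamma_k}$-name for a guess for $\dot f$ at the trivial condition of the quotient. Every $p\in\PP_\gamma$ belongs to some $\PP_{\gamma_k}$, and a guess for $\dot f_k$ at $p$ is a guess for $\dot f$ at $p$.
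\end{proof}

\begin{lemma}\label{lem:nonmeager}
A tame poset preserves non-meager subsets of $2^\omega$.
\end{lemma}

\begin{proof}
It suffices to show that if $\dot U$ names a dense open set, then comeagerly many ground model reals are forced to be in $\dot U$. Identify $\omega$ with $2^{<\omega}$, and let $\dot f(\sigma)$ name an extension of $\sigma$ with $[\dot f(\sigma)]\subseteq\dot U$. For each $g$ in a set of guesses for $\dot f$, the set $U_g=\bigcup_\sigma[g(\sigma)]$ is dense open. If $x$ lies in every $U_g$, then every condition has an extension forcing $x\in\dot U$.
\end{proof}

\begin{definition}
Let $\A$ be an a.d.\ family and $K=\langle K_n:n\in\omega\rangle$ a sequence of non-empty subsets of $\FIN$. We say that $\A$ \emph{catches} $K$ if for all $h_0,h_1,\ldots\in\prod_nK_n$ and every $C\in\I(\A)$, there is $B\in\I(\A)$ disjoint from $C$ such that $B\cap\bigcup_nh_i(n)$ is infinite for every $i$.

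For a sequence $\vec s=\langle s_n:n\in\omega\rangle$ in $\FIN$, let
\[
\mathrm{Points}(\vec s\,)=\langle[s_n]^1:n\in\omega\rangle,\qquad
\mathrm{Tails}(\vec s\,)=\langle\{s_k:k\geq n\}:n\in\omega\rangle.
\]
\end{definition}

\begin{lemma}\label{lem:caught}
Let $\A$ be an a.d.\ family.
\begin{enumerate}
\item If $\A$ catches $K$, then it still does so after forcing with a tame poset.
\item Let $\B\supseteq\A$ be an a.d.\ family. If $\A$ catches $\mathrm{Points}(\vec s\,)$, then $\{s_n:n\in\omega\}$ is $\B$-positive. If $\A$ catches $\mathrm{Tails}(\vec s\,)$, then no member of $\I(\B)$ contains $s_n$ for infinitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\dot h_i$, $i\in\omega$, name members of $\prod_nK_n$. Every new member of $\I(\A)$ is contained in an old one, so we may fix $C$ in the ground model. Take a set of guesses for each $\dot h_i$. All these guesses belong to $\prod_nK_n$. So there is $B\in\I(\A)$ disjoint from $C$ such that $B\cap\bigcup_ng(n)$ is infinite for each such guess $g$. Given $p$, $i$ and $k$, take one of these guesses $g$ for $\dot h_i$ at $p$, and $n$ such that $g(n)$ meets $B\setminus k$. Some extension of $p$ forces $\dot h_i(n)=g(n)$. Thus $B$ is forced to be as required.

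(2) Suppose $\A$ catches $K$. Let $E\subseteq^*\bigcup\mathcal F$, where $\mathcal F\subseteq\B$ is finite. Every $B\in\I(\A)$ disjoint from $\bigcup(\mathcal F\cap\A)$ is almost disjoint from $E$. So $E$ cannot contain a member of every $K_n$. Both assertions follow.
\end{proof}

\begin{lemma}\label{lem:cohen}
If $\A$ is tight and $X$ is $\A$-positive, then Cohen forcing adds a block sequence $\vec s$ of members of $X$ such that $\A$ catches $\mathrm{Points}(\vec s\,)$.
\end{lemma}

\begin{proof}
Force with finite block sequences from $X$, ordered by end extension. This poset is countable and atomless. Let $\vec s$ be the generic sequence, let $\dot h_i$ name members of $\prod_n[s_n]^1$, and fix $C\in\I(\A)$. For a condition $t$, let $Y_{i,t}$ be the set of all $x$ such that some extension of $t$ forces $\dot h_i(|t|)=\{x\}$. This set meets every member of $X$ lying above $t$. Since $X$ is $\A$-positive, $Y_{i,t}\notin\I(\A)$. Applying tightness to the sets $Y_{i,t}\setminus C$, we get $B\in\I(\A)$ disjoint from $C$ which has infinite intersection with every $Y_{i,t}$. By genericity, $B\cap\bigcup_n\dot h_i(n)$ is forced to be infinite for every $i$.
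\end{proof}

\section{The partial order}\label{sec:poset}

Fix a \ShS{} family $\A$; the quantifiers $\Ex$ and $\Al$ refer to it. We define a tame poset which adds a sequence $\vec s$ such that $\A$ catches both $\mathrm{Points}(\vec s\,)$ and $\mathrm{Tails}(\vec s\,)$. It resembles the Laver forcings used in \cite{BH,R1}. The difference is that a condition must allow almost all \emph{finite} continuations of a node, and not just almost all immediate successors. This is what prevents dominating reals.

Let $\Seq=\FIN^{<\omega}$. For $\X\subseteq\Seq$ and $m\geq1$, let $\Phi_\X(B_1,\dots,B_m)$ be the statement:
\begin{quote}
for every $k\in\omega$ there is $v\in\X$ such that every term of $v$ meets each of the sets $B_1\setminus k,\dots,B_m\setminus k$.
\end{quote}
This property is admissible, and it is symmetric in its arguments.

\begin{definition}
A set $\X\subseteq\Seq$ is \emph{$m$-rich} if $\Ex B_1\cdots\Ex B_m\,\Phi_\X(B_1,\dots,B_m)$. It is \emph{rich} if it is $m$-rich for every $m\geq1$.
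\end{definition}

By Lemmas~\ref{lem:quant}(3) and~\ref{lem:rotate}(2), $\X$ is $m$-rich if and only if $\Al B_1\cdots\Al B_m\,\Phi_\X$. An $(m+1)$-rich set is $m$-rich. Any set with the empty sequence as a member is rich. Since $\A$ is infinite, we have $\Ex B\,[B\text{ is infinite}]$, so the set of sequences of length one is rich too.

\begin{lemma}\label{lem:rich}
\begin{enumerate}
\item The sets which are not rich form an ideal on $\Seq$.
\item If $\X$ is rich and $\Y_v$ is rich for every $v\in\X$, then $\X'=\{v\cat w:v\in\X,\ w\in\Y_v\}$ is rich.
\end{enumerate}
\end{lemma}

\begin{proof}
The empty set is not rich, and supersets of rich sets are rich. If neither $\X$ nor $\Y$ is rich, there is $m$ such that neither is $m$-rich. Since $\Phi_{\X\cup\Y}$ is equivalent to $\Phi_\X\vee\Phi_\Y$, Lemma~\ref{lem:quant}(1) shows that $\X\cup\Y$ is not $m$-rich.

For (2), Lemma~\ref{lem:quant}(2) gives $\Al B_1\cdots\Al B_m\,[\Phi_\X\wedge\forall v\in\X\ \Phi_{\Y_v}]$ for each $m$. The formula in brackets implies $\Phi_{\X'}$.
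\end{proof}

\begin{definition}
A set $T\subseteq\Seq$ is \emph{open} if for every $u\in T$ the set $\{v:u\cat v\notin T\}$ is not rich. The poset $\QQ(\A)$ consists of the pairs $(t,T)$ with $T$ open and $t\in T$. We call $t$ the \emph{stem}. We put $(t',T')\leq(t,T)$ if $t'$ extends $t$ and $T'\subseteq T$.
\end{definition}

Finite intersections of open sets are open. So the conditions with a given stem form a centered set, and $\QQ(\A)$ is $\sigma$-centered. We will often use the following consequence of the definition:
\begin{equation}\label{eq:meet}
\text{if $(t,T)\in\QQ(\A)$ and $\X$ is rich, then $t\cat v\in T$ for some $v\in\X$.}
\end{equation}
In particular, stems can always be lengthened. The union of the stems in the generic filter is therefore an infinite sequence $\vec s=\langle s_n:n\in\omega\rangle$.

\begin{lemma}\label{lem:dense}
If $D\subseteq\QQ(\A)$ is dense and $t\in\Seq$, then
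\[
\X(t,D)=\{v:\exists T\ (t\cat v,T)\in D\}
\]
is rich.
\end{lemma}

\begin{proof}
Let $S$ be the set of all $u$ such that $\X(u,D)$ is not rich. If $\{v:u\cat v\notin S\}$ is rich, then $\X(u,D)$ is rich by Lemma~\ref{lem:rich}(2). Hence $S$ is open. If $t\in S$, then $(t,S)$ has an extension $(u,T)\in D$, and $u\in S$. But the empty sequence belongs to $\X(u,D)$, so this set is rich, a contradiction.
\end{proof}

\begin{lemma}\label{lem:tame}
$\QQ(\A)$ is tame.
\end{lemma}

\begin{proof}
Given $\dot f$, let $D_n$ be the set of conditions deciding $\dot f(n)$. Fix $t\in\Seq$ and $m\geq1$. By Lemmas~\ref{lem:dense} and~\ref{lem:quant}(2,3),
\[
\Ex B_1\cdots\Ex B_m\ \forall n\ \Phi_{\X(t,D_n)}(B_1,\dots,B_m).
\]
Let $\W_{t,m}$ be the countable set of tuples given by Lemma~\ref{lem:quant}(5). For each $\vec B\in\W_{t,m}$ and each $n$, choose $(t\cat v_n,T_n)\in D_n$ such that every term of $v_n$ meets each $B_j\setminus n$. Let $g_{t,\vec B}(n)$ be the value which this condition gives to $\dot f(n)$. We claim that the countably many finite modifications of the functions $g_{t,\vec B}$ include a guess at every condition.

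Let $(t,T)$ be a condition. Choose $m$ such that $\Y=\{v:t\cat v\notin T\}$ is not $m$-rich. By the choice of $\W_{t,m}$, the statement $\Phi_\Y(\vec B)$ fails for some $\vec B\in\W_{t,m}$. Thus, for all large $n$, the sequence $v_n$ chosen for $\vec B$ is not in $\Y$. For such $n$, the pair $(t\cat v_n,T\cap T_n)$ is a condition below $(t,T)$ which forces $\dot f(n)=g_{t,\vec B}(n)$. Changing finitely many values gives a guess at $(t,T)$.
\end{proof}

\begin{lemma}\label{lem:seal}
$\QQ(\A)$ forces that $\A$ catches $\mathrm{Tails}(\vec s\,)$ and $\mathrm{Points}(\vec s\,)$.
\end{lemma}

\begin{proof}
Let $\dot h$ name a member of the product of one of these two sequences. By Lemma~\ref{lem:quant}(2,3), it is enough to prove that $\Al B\,[\,\Vdash B\cap\bigcup_n\dot h(n)\text{ is infinite}]$. There are only countably many stems. So we may fix $t\in\Seq$ and prove $\Al B\,\theta(B)$, where $\theta(B)$ says:
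\begin{quote}
for every $k$, every condition with stem $t$ has an extension forcing that $\dot h(|t|)$ meets $B\setminus k$.
\end{quote}

Consider first $\mathrm{Tails}(\vec s\,)$. Let $D$ be the dense set of conditions $(u,T)$ which force $\dot h(|t|)=u(l)$ for some $l$ with $|t|\leq l<|u|$. The set $\X=\X(t,D)$ is rich, so
\[
\Al B\ \forall m\ \Ex B_1\cdots\Ex B_m\,\Phi_\X(B,B_1,\dots,B_m).
\]
For any such $B$ and any $k$, the set of those $v\in\X$ all of whose terms meet $B\setminus k$ is therefore rich. Given $(t,T)$, by \eqref{eq:meet} there is such a $v$ with $t\cat v\in T$. Choose $T'$ with $(t\cat v,T')\in D$. The condition $(t\cat v,T\cap T')$ forces that $\dot h(|t|)$ is a term of $v$. This proves $\theta(B)$.

Now consider $\mathrm{Points}(\vec s\,)$. For $s\in\FIN$, the conditions with stem $t\cat\langle s\rangle$ are centered and force $\dot h(|t|)\in[s]^1$. As $s$ is finite, there is $x(s)\in s$ such that each of these conditions has an extension forcing $\dot h(|t|)=\{x(s)\}$. For $B\in\I(\A)$ and $k\in\omega$, put
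\[
\X_{B,k}=\{\langle s\rangle:x(s)\in B\setminus k\}.
\]
By \eqref{eq:meet}, $\theta(B)$ holds as soon as all the sets $\X_{B,k}$ are rich.

Fix $m\geq1$. For $i\leq m$, let $\Psi_i(B_0,\dots,B_m)$ be the admissible statement that for every $k$ there is $s\in\FIN$ which meets each $B_j\setminus k$ and satisfies $x(s)\in B_i\setminus k$. Suppose that all the $B_j$ are infinite. For each $k$, form $s$ by taking one point from every $B_j\setminus k$. Then $x(s)\in B_i\setminus k$ for some $i$. One $i$ occurs for infinitely many $k$, and then $\Psi_i$ holds. Hence $\Ex B_0\cdots\Ex B_m\bigvee_i\Psi_i$.

By Lemma~\ref{lem:quant}(1), there is a single $i$ with $\Ex B_0\cdots\Ex B_m\,\Psi_i$. Lemma~\ref{lem:rotate}(1) moves $B_i$ to the front under $\Al$, leaving $m$ variables under $\Ex$. For every $k$, the statement $\Psi_i$ implies that these $m$ variables satisfy $\Phi_{\X_{B_i,k}}$. We conclude that
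\[
\Al B\ \forall k\ [\X_{B,k}\text{ is $m$-rich}].
\]
This holds for every $m$, so $\Al B\,\theta(B)$ by Lemma~\ref{lem:quant}(2).
\end{proof}

\section{The main result}

\begin{theorem}\label{thm:main}
Assume \textsf{CH}. Let $\kappa\geq\aleph_2$ be regular, with $\lambda^{\aleph_0}<\kappa$ for all $\lambda<\kappa$, and assume $\Diamond(S)$, where $S=\{\alpha<\kappa:\mathrm{cf}(\alpha)=\omega_1\}$. There is a ccc poset which forces that $\non(\M)=\aleph_1$, that $\cc=\kappa$, and that there are no \ShS{} or block \ShS{} a.d.\ families of any size.
\end{theorem}

The hypotheses hold in $L$ for $\kappa=\aleph_2$, and more generally for the successor of any regular uncountable cardinal.

\begin{proof}
Fix a $\Diamond(S)$-sequence $\langle D_\alpha:\alpha\in S\rangle$. We build a finite support iteration $\langle\PP_\alpha,\dot\QQ_\alpha:\alpha<\kappa\rangle$ with $|\PP_\alpha|<\kappa$ for $\alpha<\kappa$. At the same time we build a list $\langle z_\xi:\xi<\kappa\rangle$. At stage $\alpha$ we append to it all pairs $(\dot x,p)$ not yet listed, where $p\in\PP_\alpha$ and $\dot x$ is a nice $\PP_\alpha$-name for a subset of $\omega$.

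Suppose that $\alpha\in S$ and that $z_\xi$ has been defined for all $\xi\in D_\alpha$. Then $\{z_\xi:\xi\in D_\alpha\}$ is a $\PP_\alpha$-name; let $\A_\alpha$ be its value in $V[G_\alpha]$. If $\A_\alpha$ is a \ShS{} a.d.\ family there, let $\QQ_\alpha=\QQ(\A_\alpha)$. In all other cases, let $\QQ_\alpha$ be Cohen forcing. Each iterand has size at most the current continuum, so the bound on $|\PP_\alpha|$ is maintained.

Let $G$ be generic for the limit $\PP_\kappa$. The usual count of names gives $\cc=\kappa$ in $V[G]$. By Lemmas~\ref{lem:iteration} and~\ref{lem:tame}, $V[G]$ is an extension of every $V[G_\alpha]$ by a tame poset. By Lemma~\ref{lem:nonmeager}, $2^\omega\cap V$ is non-meager in $V[G]$, so $\non(\M)=\aleph_1$.

Suppose that $\B$ is a block \ShS{} family in $V[G]$. By Lemma~\ref{lem:blocktight}, it is tight. If $\B$ is not \ShS, fix a $\B$-positive set $X^*$ such that no member of $\I(\B)$ contains infinitely many members of $X^*$. We claim that there is $\alpha\in S$ such that:
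\begin{enumerate}
\item $\A_\alpha=\B\cap V[G_\alpha]$, and this family is infinite;
\item $\A_\alpha$ is tight in $V[G_\alpha]$;
\item if $\B$ is \ShS{} in $V[G]$, then so is $\A_\alpha$ in $V[G_\alpha]$; otherwise $X^*\in V[G_\alpha]$.
\end{enumerate}

Choose a name $\dot\B\subseteq\{z_\xi:\xi<\kappa\}$ for $\B$ such that, for each nice name $\dot x$, the set $\{p:(\dot x,p)\in\dot\B\}$ is a maximal antichain among the conditions forcing $\dot x\in\dot\B$. These antichains are countable. So for all $\alpha\in S$ in some club, the set $\dot\B\cap\{z_\xi:\xi<\alpha\}$ is a $\PP_\alpha$-name for $\B\cap V[G_\alpha]$.

Next, each $V[G_\beta]$ with $\beta<\kappa$ has fewer than $\kappa$ reals. Hence in $V[G]$ there is a club of $\alpha$ with the following closure property. Suppose that $X\subseteq\FIN$ and $\langle Y_n:n\in\omega\rangle$ belong to $V[G_\beta]$ for some $\beta<\alpha$. If some member of $\I(\B)$ meets all members of $X$, or contains infinitely many members of $X$, or has infinite intersection with every $Y_n$, then so does a union of a finite set and finitely many members of $\B\cap V[G_\alpha]$.

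For $\alpha\in S$, every real of $V[G_\alpha]$ appears at an earlier stage. So if $\alpha\in S$ is in this club, then positivity and membership in the ideal, for sets in $V[G_\alpha]$, are the same for $\B$ and for $\B\cap V[G_\alpha]$. It follows that tightness and the \ShS{} property reflect. By the ccc, this club contains a club of $V$. The claim now follows by applying $\Diamond(S)$ to $\{\xi:z_\xi\in\dot\B\}$ and taking $\alpha$ large enough.

Suppose first that $\B$ is \ShS. Then $\QQ_\alpha=\QQ(\A_\alpha)$. Let $\vec s$ be the sequence it adds. By Lemmas~\ref{lem:seal} and~\ref{lem:caught}(1), $\A_\alpha$ catches $\mathrm{Points}(\vec s\,)$ and $\mathrm{Tails}(\vec s\,)$ in $V[G]$. By Lemma~\ref{lem:caught}(2), the set $\{s_n:n\in\omega\}$ is $\B$-positive, and no member of $\I(\B)$ contains infinitely many of its members. This is a contradiction.

So $\B$ is not \ShS. Then $X^*$ witnesses that $\A_\alpha$ is not \ShS{} in $V[G_\alpha]$, and $\QQ_\alpha$ is Cohen forcing. By Lemma~\ref{lem:cohen}, it adds a block sequence $\vec s$ of members of $X^*$ such that $\A_\alpha$ catches $\mathrm{Points}(\vec s\,)$. By Lemma~\ref{lem:caught}, this block sequence is $\B$-positive in $V[G]$. Since $\B$ is block \ShS, some member of $\I(\B)$ contains infinitely many of its blocks. This contradicts the choice of $X^*$.
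\end{proof}

By Corollary~\ref{cor:nonM}, this model contains a tight \MAD{} family of size $\aleph_1$, and so does the model of \cite[Section 9]{BGHR}. By Theorem~\ref{thm:tight}, a positive answer to the following question would settle Problem~\ref{prob:BR}.

\begin{question}
Does $\bb=\sss=\aleph_1$ imply $\spr=\aleph_1$ in \textsf{ZFC}?
\end{question}

\begin{thebibliography}{99}

\bibitem{Blass} A. Blass, \emph{Combinatorial cardinal characteristics of the continuum}, Handbook of Set Theory, Springer, 2010, 395--489.

\bibitem{BGHR} J. Brendle, O. Guzm\'an, M. Hru\v{s}\'ak and D. Raghavan, \emph{Combinatorial properties of MAD families}, arXiv:2206.14936. Section numbers refer to the version of June 2022.

\bibitem{BH} J. Brendle and M. Hru\v{s}\'ak, \emph{Countable Fr\'echet Boolean groups: an independence result}, J. Symbolic Logic \textbf{74} (2009), 1061--1068.

\bibitem{BR} J. Brendle and D. Raghavan, \emph{Bounding, splitting, and almost disjointness}, Ann. Pure Appl. Logic \textbf{165} (2014), 631--651.

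\bibitem{HG} M. Hru\v{s}\'ak and S. Garc\'ia Ferreira, \emph{Ordering MAD families a la Kat\v{e}tov}, J. Symbolic Logic \textbf{68} (2003), 1337--1353.

\bibitem{KW} A. Kamburelis and B. W\c{e}glorz, \emph{Splittings}, Arch. Math. Logic \textbf{35} (1996), 263--277.

\bibitem{PG} J. de J. Pelayo-G\'omez, \emph{$\dd=\omega_1$ implies $\aaa=\omega_1$}, arXiv:2610.00639, 2026.

\bibitem{R1} D. Raghavan, \emph{A model with no strongly separable almost disjoint families}, Israel J. Math. \textbf{189} (2012), 39--53.

\bibitem{R2} D. Raghavan, \emph{More on the density zero ideal}, arXiv:1712.03308.

\bibitem{Sh} S. Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{ShSt} S. Shelah and J. Stepr\={a}ns, \emph{Masas in the Calkin algebra without the continuum hypothesis}, J. Appl. Anal. \textbf{17} (2011), 69--89.

\end{thebibliography}

\end{document}
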